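\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\par\noindent{\bf Proof}\ }{\hfill$\Box$\par\vspace{11pt}}

\title{Reconstructing degenerate graphs in one round:\\ A greedy coloring is enough.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each node of an $n$-node graph knows its own neighbors and sends one short message to a referee. Becker, Matamala, Nisse, Rapaport, Suchan and Todinca proved that $O(\log n)$ bits per node let the referee reconstruct and recognize graphs of bounded degeneracy. Their proof, like its later refinement, builds an algebraic encoding of neighborhoods that the referee can update while pruning the graph. We give a proof that needs neither algebra nor pruning. The subsets of $\{1,\dots,n\}$ are colored greedily, and each node sends its degree and the color of its neighborhood. For degeneracy $k$ this takes at most $(2k+1)\log n+2$ bits, and the same messages handle generalized degeneracy.
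\end{abstract}

\section{Introduction}

A node in a sparse network may have far too many neighbors to list in a short message. Yet every edge is known at both of its ends, so what one node leaves out may be supplied by another. The difficulty is that the nodes must share this work without talking to each other.

Becker {\it et al.}~\cite{BMN} introduced a model for this situation, in which every node sends a single message to a referee. Their main positive result \cite[Theorem~5]{BMN} is that messages of $O(\log n)$ bits suffice to reconstruct any graph of bounded degeneracy. This covers forests, planar graphs and graphs of bounded treewidth. We propose a simpler proof of that theorem. The impossibility results of~\cite{BMN} are independent of it, and we do not revisit them.

\subsection{Our results}

We prove the theorem with the two extensions stated in~\cite{BMN}: the referee rejects graphs whose degeneracy exceeds $k$, and degeneracy may be replaced by generalized degeneracy. The messages have $O(k\log n)$ bits. This improves on the $O(k^2\log n)$ bits of~\cite{BMN} and matches the bound of~\cite{MT}.

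The earlier proofs explain how to \emph{decode} the messages. They need an encoding from which small sets can be recovered, a way to remove a vertex from an encoded set, and an induction along the pruning of the graph. We show directly that the messages of a degenerate graph belong to \emph{no other graph}. For this it is enough to inspect one vertex, and no message is ever updated. The encoding therefore needs no structure, and a greedy coloring provides it. The whole proof consists of Lemmas~\ref{le:color} and~\ref{le:unique} and uses no outside result.

The model puts no limit on local computation, and the greedy coloring takes advantage of this. In a separate section, which the proof does not use, we show that an explicit coloring also achieves the running times given in~\cite{BMN}.

\subsection{The model}

Graphs are simple and undirected, with vertex set $[n]=\{1,\dots,n\}$, where $n\ge2$. They need not be connected. We write $N_G(v)$ for the neighborhood of $v$ in $G$. Logarithms are in base $2$, and $k\ge 1$ is an integer known to everybody.

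\begin{definition}[\cite{BMN}]
In a \emph{one-round protocol}, each node $v$ sends a message that depends only on $n$, $v$ and $N_G(v)$. The referee's output depends only on the \emph{message vector} of $G$, the list of these $n$ messages in the order of the nodes. The protocol is \emph{frugal} if all messages have $O(\log n)$ bits.
\end{definition}

As in~\cite{BMN}, the functions computed by the nodes and by the referee are arbitrary.

\subsection{Related Work}

In~\cite{BMN} a node sends its degree and the first $k$ power sums of the identifiers of its neighbors. A theorem of Wright~\cite{Wright} shows that these determine a neighborhood of size at most $k$. The referee repeatedly decodes a vertex of small degree and subtracts its contribution from the messages of its neighbors. Montealegre and Todinca~\cite{MT} keep this pruning. They replace the power sums by a linear fingerprint over a large prime field, whose evaluation point is found by counting roots of polynomials.

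The tools we use have appeared in other settings. Coloring the inputs so that confusable ones get different messages goes back to Witsenhausen~\cite{Wit}, and Orlitsky~\cite{Orl} used it for exchanging similar files. We also use the fact that two graphs can disagree on an edge only if both of its ends have different neighborhoods in the two graphs. Montealegre, Perez-Salazar, Rapaport and Todinca~\cite{MPRT} combine this fact with random fingerprints and a union bound to recognize hereditary classes, with a small probability of error. A recent preprint~\cite{Induced} combines it with linear sketches to tell any two cographs apart. Our contribution is the remark that, for degenerate graphs, this fact reduces deterministic reconstruction and recognition to a coloring problem. The products of primes in Section~\ref{se:time} are borrowed from work on set reconciliation and error correction~\cite{ABB,BCG}.

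\bigskip
Section~\ref{se:degen} contains the proof, Section~\ref{se:time} deals with running time, and Section~\ref{se:conclusion} concludes with a question.

\section{Reconstruction of graphs of bounded degeneracy}\label{se:degen}

\begin{definition}\label{de:degen}
A graph has \emph{degeneracy at most $k$} if its vertices can be ordered so that each of them is preceded by at most $k$ of its neighbors.
\end{definition}

\subsection{Neighborhood encoding}

Call two distinct sets $A,B\subseteq[n]$ \emph{close} if $|A|=|B|$ and $|A\setminus B|\le k$. Equal sizes give $|A\setminus B|=|B\setminus A|$, so this relation is symmetric. It says that $B$ arises from $A$ by exchanging at most $k$ elements. The sets themselves may be large.

\begin{lemma}\label{le:color}
The subsets of $[n]$ can be colored with $n^{2k}+1$ colors so that close sets get different colors.
\end{lemma}

\begin{proof}
Given $A$, a set $B$ close to $A$ is determined by $A\setminus B$ and $B\setminus A$. Each of these is nonempty and has at most $k$ elements, so it is the set of entries of some tuple in $[n]^k$. Hence at most $n^{2k}$ sets are close to $A$. Color the subsets one at a time, giving each a color not yet used on a set close to it.
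\end{proof}

Fix such a coloring $c$, depending only on $n$ and $k$. Node $v$ sends the pair
\[
\bigl(\,|N_G(v)|,\ c(N_G(v))\,\bigr).
\]
Its entries are integers in $\{0,\dots,n\}$ and $\{0,\dots,n^{2k}\}$, so it fits in $(2k+1)\log n+2$ bits.

\subsection{Neighborhood decoding}

\begin{lemma}\label{le:unique}
Let $H$ have degeneracy at most $k$, and let $G$ be any graph with the same message vector as $H$. Then $G=H$.
\end{lemma}

\begin{proof}
Suppose that $G\ne H$, and order the vertices as in Definition~\ref{de:degen} for $H$. Let $v$ be the last vertex whose neighborhoods $A=N_H(v)$ and $B=N_G(v)$ differ. If $u\in A\setminus B$, then $uv$ is an edge of $H$ but not of $G$. So the two neighborhoods of $u$ differ as well, and $u$ precedes $v$. At most $k$ elements of $A$ precede $v$, hence $|A\setminus B|\le k$. Since $v$ sends the same message in both graphs, $|A|=|B|$ and $c(A)=c(B)$. Thus $A$ and $B$ are close and have the same color, a contradiction.
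\end{proof}

The referee looks for a graph $H$ of degeneracy at most $k$ whose message vector is the one received. It outputs $H$ if there is one, and rejects otherwise. If the input $G$ has degeneracy at most $k$, the search succeeds because $G$ is a candidate. Whenever the search succeeds, $H=G$ by Lemma~\ref{le:unique}. This proves the theorem.

\begin{theorem}\label{th:main}
For every $k$, there is a one-round protocol with messages of at most $(2k+1)\log n+2$ bits in which the referee outputs $G$ if $G$ has degeneracy at most $k$, and rejects otherwise. In particular, graphs of bounded degeneracy are reconstructed by a one-round frugal protocol.
\end{theorem}

Following~\cite{BMN}, a graph has \emph{generalized degeneracy at most $k$} if its vertices can be ordered so that each is preceded by at most $k$ of its neighbors or by at most $k$ of its non-neighbors. Lemma~\ref{le:unique}, and hence Theorem~\ref{th:main}, holds for these graphs with the same messages. The only new case is that $v$ is preceded by at most $k$ of its non-neighbors in $H$. Every $u\in B\setminus A$ is a non-neighbor of $v$ in $H$, and it precedes $v$ because its two neighborhoods differ. So $|B\setminus A|\le k$, and $A$ and $B$ are again close.

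\section{Running time}\label{se:time}

For fixed $k$, the protocol of~\cite{BMN} takes time $O(n)$ at each node and $O(n^2)$ at the referee, given a precomputed matrix and a look-up table with $O(n^k)$ entries. A suitable coloring gives the same times, and only a list of $n$ primes has to be precomputed. For this purpose we return to the pruning of~\cite{BMN}.

Let $p_1<\dots<p_n$ be the first $n$ odd primes, and let $q$ be the least power of two greater than $p_n^k$. By Chebyshev's estimate $p_n=O(n\log n)$ \cite[Theorem~9]{HW}, we have $\log q=O(k\log n)$. Define
\[
c'(A)=\Bigl(\prod_{u\in A}p_u\Bigr)\bmod q .
\]
Close sets $A$ and $B$ get different colors. Indeed, the common primes are invertible modulo $q$ and can be canceled, which leaves two distinct positive integers smaller than $q$.

\begin{proposition}
When the coloring $c'$ is used, the messages have $O(k\log n)$ bits. Each node computes its message in $O(n)$ operations, and the referee produces the output of Theorem~\ref{th:main} in $O(n^2)$ operations, all on integers of $O(k\log n)$ bits.
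\end{proposition}

\begin{proof}
A node performs fewer than $n$ multiplications modulo $q$. The referee maintains a set $W$, initially $[n]$, and for each $v\in W$ the size and the color of $N_G(v)\cap W$.

Suppose that this size is at most $k$ for some $v\in W$. The corresponding product is then smaller than $q$, so it equals the color. Thus the neighbors of $v$ in $W$ are exactly those $u$ for which $p_u$ divides the color. The referee records these edges and removes $v$ from $W$. For each such $u$, it decreases the size by one and multiplies the color by $p_v^{-1}$ modulo $q$. This step costs $O(n)$ operations, including $O(\log n)$ for Euclid's algorithm.

If $W$ becomes empty, all edges have been recorded, and the reverse order of removal shows that $G$ has degeneracy at most $k$. Otherwise the process stops when every vertex of $W$ has more than $k$ neighbors in $W$. In any ordering, the last vertex of $W$ then violates Definition~\ref{de:degen}, and the referee rejects.
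\end{proof}

\section{Conclusion and open questions}\label{se:conclusion}

The reconstruction theorem rests on one property of a graph $H$ of degeneracy at most $k$: any other graph with the same degrees has a vertex whose neighborhood differs from the one in $H$ by at least one and at most $k$ exchanges. Any messages that reveal the degree and detect such a change will therefore identify $H$.

The same proof applies to other notions of closeness, as long as each set is close to only polynomially many others. It would be interesting to know which further hereditary classes can be recognized in this way by a deterministic one-round frugal protocol.

\end{document}
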